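# A short proof of the characterisations of density randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyabe, Nies and Zhang showed that density randomness can be characterised by convergence of left-c.e. martingales, by differentiability of interval-c.e. functions, and by Lebesgue points of lower semicomputable functions. We give a short proof of the whole theorem from textbook facts about Martin-Löf randomness. It uses neither Madison tests nor shifted dyadic grids. The Khan–Miller theorem on dyadic versus full density, which the earlier proof assumes, follows as a corollary.

## 1. The theorem

Write $\lambda$ for Lebesgue measure, $|I|$ for the length of an interval $I$, and $\langle h\rangle_I=|I|^{-1}\int_I h$ for the average of $h$ on $I$. The notation $I\to z$ means that $|I|\to0$, where $I$ ranges over nondegenerate subintervals of $[0,1]$ whose closure contains $z$. A function is differentiable at $z$ exactly when its slope across $I$ has a finite limit as $I\to z$.

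A *dyadic interval of level $n$* is an open interval $Q=(i2^{-n},(i+1)2^{-n})\subseteq(0,1)$. Its halves are $Q^0$ and $Q^1$. We identify dyadic intervals with binary strings. Given $z\in[0,1]$ and a binary expansion of $z$, let $Q_n$ be the interval determined by the first $n$ bits. Thus $Q_0=(0,1)$. Unless $z$ is a dyadic rational, the $Q_n$ are exactly the dyadic intervals containing $z$.

We use the following effective notions.

- An *effectively open* set is the union of a c.e. family of rational open intervals, intersected with $[0,1]$.
- A real is *ML-random* if it lies in no intersection $\bigcap_jV_j$ of uniformly effectively open sets with $\lambda(V_j)\le2^{-j}$. Such a real is irrational.
- A *left-c.e. martingale* is a function $L\ge0$ on dyadic intervals such that $2L(Q)=L(Q^0)+L(Q^1)$ and $L(Q)$ is a left-c.e. real uniformly in $Q$.
- A nondecreasing $f:[0,1]\to\mathbb R$ is *interval-c.e.* if $f(0)=0$ and $f(q)-f(p)$ is left-c.e. uniformly in rationals $p<q$. Continuity is not assumed.
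- A function $h:[0,1]\to\mathbb R\cup\{\infty\}$ is *lower semicomputable* if $\{h>q\}$ is effectively open uniformly in $q\in\mathbb Q$. It is an *integral test* if it is also nonnegative and integrable.

**Theorem.** *For $z\in[0,1]$ the following are equivalent.*

**(1)** *$z$ is ML-random, and $\langle 1_U\rangle_I\to0$ as $I\to z$ for every effectively open $U$ with $z\notin U$.*

**(2)** *For every left-c.e. martingale $L$, the sequence $L(Q_n)$ has a finite limit.*

**(3)** *Every interval-c.e. function is differentiable at $z$.*

**(4)** *For every integrable lower semicomputable $h$, we have $\langle h\rangle_I\to h(z)<\infty$ as $I\to z$.*

**(1d)** *Condition (1) holds with the limit taken only along the $Q_n$.*

**(4d)** *Condition (4) holds with the limit taken only along the $Q_n$.*

Condition (1) says that $z$ is *density random*: it is ML-random, and every effectively closed set containing it has density one there. A lower semicomputable function on $[0,1]$ is bounded below, so in (4) and (4d) it suffices to consider integral tests.

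### Previous work

This is the main theorem of Miyabe, Nies and Zhang [8, Theorems 3.3, 4.2 and 5.8]. Its parts are credited as follows.

- (1d)⇒(2) is due to Andrews, Cai, Diamondstone, Lempp and Miller. Their proof appears in [8].
- (2)⇒(1d) is due to Bienvenu, Greenberg, Kučera, Nies and Turetsky [1].
- (1d)⇒(1) is due to Khan and Miller [5].
- The equivalence with (3) is due to Nies [10].
- The equivalences with (4) and (4d) were first proved in [8].

To my knowledge, [8] together with [5] is the only previous proof of the full theorem, and it is the one that recent work such as [7] relies on. Huttegger, Walsh and Zaffora Blando [3] prove an analogue of (1d)⇔(4d) on general computable probability spaces, for tests in $L_p$ with $p>1$.

### What is new

The contribution is the proof. In [8], martingale convergence is proved first and Lebesgue points are treated last. We reverse this order, using three observations.

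1. Condition (4d) follows from (1d) by a single inequality.
2. Every left-c.e. martingale $L$ lies above a computable submartingale $g$ such that $L-g$ is the average of the tail of an integral test. Hence (4d) forces $L-g\to0$ along $z$.
3. Both "$L$ is too large" and "$g$ is too small" are c.e. conditions. So one argument controls both the upper and the lower derivative.

| From (1d) to | Proof in [8] | Proof here |
|---|---|---|
| (4d) | Uses (2), then a further test construction to identify the limit | Inequality (A) |
| (2) | Madison tests, with two dynamic constructions and a detour through computable randomness | Identity (B) and the classical crossing argument |
| (3) | The Khan–Miller theorem, two porosity arguments, and a second grid shifted by $1/3$ | One porosity argument on one grid |
| (1) | Quoted from [5] | A special case of (4) |

The individual tools are familiar. Section 3 uses a Calderón–Zygmund stopping argument. Section 4 uses Doob's decomposition and his crossing argument. An effective Doob decomposition of computable submartingales is used for another purpose in [4]. Lemma 3 isolates a Kučera-style iteration of the kind used for density in [1, 2]. The idea of passing from dyadic to general intervals through porosity comes from [5, 10]. We prove everything we need from these sources.

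## 2. Standard facts

Only the following facts are assumed.

**(F1)** If $z$ is ML-random, every left-c.e. martingale is bounded along the $Q_n$ (Schnorr; see [9, Proposition 7.2.6]).

**(F2)** A real $z$ is ML-random if and only if $h(z)<\infty$ for every integral test $h$ (Levin; see [6, Section 4.5.6]).

**(F3)** Uniformly in an effectively open set, one can list pairwise disjoint dyadic intervals that lie in the set and cover it apart from dyadic rationals. We call these intervals its *pieces*.

**(F4)** If $h$ is an integral test, then
$$\int_p^qh=\int_0^\infty\lambda\big((p,q)\cap\{h>t\}\big)\,dt$$
is left-c.e. uniformly in rationals $p<q$. So $Q\mapsto\langle h\rangle_Q$ is a left-c.e. martingale and $x\mapsto\int_0^xh$ is interval-c.e. Also, by lower semicontinuity, $h(z)\le\liminf_n\langle h\rangle_{Q_n}$ for every $z$.

## 3. Lebesgue points

**Proposition 1.** *(1d) implies (4d).*

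*Proof.* Let $h$ be an integral test. By (F1), (F2) and (F4), there is an integer $K>\sup_n\langle h\rangle_{Q_n}$, and $h(z)<\infty$. Fix a rational $q>h(z)$.

Let $\mathcal B$ consist of the pieces of $\{h>q\}$ together with all dyadic intervals $R$ such that $\langle h\rangle_R>K$. This family is c.e. and contains no $Q_n$. Hence $U=\bigcup\mathcal B$ is effectively open and $z\notin U$.

The maximal members of $\mathcal B$ partition $U$. If $R$ is one of them, then $R\neq Q_0$ and its parent is not in $\mathcal B$. Since $h\ge0$, this gives $\langle h\rangle_R\le2K$. If $R$ meets $Q_n$, then $R\subseteq Q_n$, because $z\notin R$. Outside $U$ we have $h\le q$ almost everywhere. Therefore
$$\langle h\rangle_{Q_n}\le q+2K\,\langle1_U\rangle_{Q_n}.\tag{A}$$
By (1d), $\limsup_n\langle h\rangle_{Q_n}\le q$. Let $q$ decrease to $h(z)$. The matching lower bound is in (F4). ∎

## 4. Martingales

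**Proposition 2.** *Assume (1d), and let $L$ be a left-c.e. martingale. There is a computable rational-valued function $g\le L$ on dyadic intervals such that $g(Q_n)$ and $L(Q_n)$ converge to the same finite limit. In particular, (2) holds.*

*Proof.* We may assume $L>0$, by adding $1$ to $L$ and subtracting $1$ from $g$ at the end. Choose uniformly computable rationals $L_s(Q)$, nondecreasing in $s$ and converging to $L(Q)$, with $0\le L_s(Q)<L(Q)$.

*Definition of $g$.* Put $g(Q_0)=L_0(Q_0)$. On level $m\ge1$ put $g=L_s$, where $s$ is the first stage for which this choice gives
$$d(P):=\tfrac12\big(g(P^0)+g(P^1)\big)-g(P)\ \ge\ 0\quad\text{for all }P\text{ of level }m-1,$$
and
$$\sum_{R\text{ of level }m}|R|\,g(R)\ \ge\ L_m(Q_0).$$
Such a stage exists, because these finitely many inequalities hold strictly if we use $L$ in place of $L_s$ on level $m$. Thus $g$ and $d$ are computable and $0\le g\le L$.

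Let $g_m$ and $d_m$ be the step functions equal to $g(R)$ and $d(R)$ on each $R$ of level $m$, and to $0$ at the endpoints. The function $h=\sum_md_m$ is nonnegative and lower semicomputable.

*The gap $L(Q_n)-g(Q_n)$ tends to $0$.* Let $Q$ have level $n$, and let $m\ge n$. The numbers $|R|(L(R)-g(R))$, for $R$ of level $m$, are nonnegative. Their sum is at most $L(Q_0)-L_m(Q_0)$, which tends to $0$. Summing only over $R\subseteq Q$ shows that $\langle g_m\rangle_Q\to L(Q)$ as $m\to\infty$.

By definition, $\langle g_n\rangle_Q=g(Q)$ and $\langle g_{m+1}\rangle_Q-\langle g_m\rangle_Q=\langle d_m\rangle_Q$. Telescoping gives
$$L(Q)-g(Q)=\sum_{m\ge n}\langle d_m\rangle_Q.\tag{B}$$
Taking $Q=Q_0$ shows that $h$ is an integral test. Now take $Q=Q_n$. For $m<n$ the function $d_m$ is constant on $Q_n$. So, by Proposition 1,
$$L(Q_n)-g(Q_n)=\langle h\rangle_{Q_n}-\sum_{m<n}d_m(z)\ \longrightarrow\ h(z)-h(z)=0.$$

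*The sequence $g(Q_n)$ converges.* It is bounded by (F1). We exclude oscillation by Doob's crossing argument. Fix rationals $a<b$. For irrational $x$, regard $g_0(x),g_1(x),\dots$ as prices. A trader buys one share as soon as the price exceeds $b$, sells it as soon as the price falls below $a$, and repeats. Let $N_m(x)$ be the number of sales and $G_m(x)$ the gain up to time $m$, with an unsold share valued at the current price.

Each sale realises a loss of at least $b-a$, and an unsold share has gained at most $g_m(x)$. Hence
$$G_m\le g_m-(b-a)N_m.$$
On the other hand, $\int G_m=\sum_P|P|\,d(P)\ge0$, where $P$ ranges over the intervals of level less than $m$ on which the share is held for the next step. Therefore
$$(b-a)\int N_m\le\int g_m\le L(Q_0).$$

Let $N$ be the sum of the indicators of the dyadic intervals at which a sale occurs. This family of intervals is computable, and $N=\sup_mN_m$ at irrational points. So $N$ is an integral test, and $N(z)<\infty$. This rules out $\liminf_ng(Q_n)<a<b<\limsup_ng(Q_n)$. ∎

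## 5. Derivatives

The next lemma is used both here and for the converse implications.

**Lemma 3.** *Let $W_Q$ be effectively open, uniformly in a dyadic interval $Q$, and let $\theta\in(0,1)$ be rational. Suppose that for all $n\ge n_0$,*
$$z\in W_{Q_n}\qquad\text{and}\qquad\lambda(W_{Q_n}\cap Q_n)\le\theta|Q_n|.$$
*If $z$ is irrational, then $z$ is not ML-random.*

*Proof.* For each $Q$, list the pieces of $W_Q\cap Q$, stopping just before their total length would exceed $\theta|Q|$. Call the listed intervals the *successors* of $Q$. Let $V_j$ be the union of the $j$th generation of successors of $Q_{n_0}$. The sets $V_j$ are uniformly effectively open, and $\lambda(V_j)\le\theta^j$.

If $Q=Q_n$ with $n\ge n_0$, the listing is never stopped. So some successor of $Q_n$ contains $z$, and it is of the form $Q_m$ with $m>n$. By induction, $z\in V_j$ for every $j$. A computable subsequence of the $V_j$ is an ML-test. ∎

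**Lemma 4.** *Assume (1d). Let $\mathcal B$ be a c.e. family of dyadic intervals that contains only finitely many of the $Q_n$. Then for each integer $k\ge1$, only finitely many $R\in\mathcal B$ satisfy $\operatorname{dist}(z,R)<k|R|$.*

*Proof.* Remove the finitely many $Q_n$ from $\mathcal B$, so that $z\notin U:=\bigcup\mathcal B$. Put
$$R^*=\{x\in[0,1]:\operatorname{dist}(x,R)<k|R|\},\qquad W_Q=\bigcup\{R^*:R\in\mathcal B,\ R\subseteq Q\}.$$
The sets $W_Q$ are uniformly effectively open. Only the maximal $R$ matter in this union, and they are disjoint. So by (1d),
$$\lambda(W_{Q_n})\le(2k+1)\,\lambda(U\cap Q_n)\le\tfrac12|Q_n|\quad\text{for all large }n.$$
Suppose that $z\in R^*$ for infinitely many $R\in\mathcal B$. Then there are arbitrarily short such $R$, so each open neighbourhood $Q_n$ of $z$ contains one. Thus $z\in W_{Q_n}$ for all $n$. By Lemma 3, $z$ is not ML-random, a contradiction. ∎

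**Proposition 5.** *(1d) implies (3).*

*Proof.* Let $f$ be interval-c.e., and let $S(I)$ be its slope across $I$. On dyadic intervals, $S$ is a left-c.e. martingale. Proposition 2 gives a computable $g\le S$ such that $g(Q_n)$ and $S(Q_n)$ have a common finite limit $\ell\ge0$.

Fix rationals $a<\ell<b$ and an integer $k>2$. The family
$$\mathcal B=\{R:\ g(R)<a\ \text{ or }\ S(R)>b\}$$
is c.e. and contains only finitely many $Q_n$. Every dyadic interval $R\notin\mathcal B$ satisfies $a\le S(R)\le b$.

Let $I$ be an interval whose closure contains $z$. Let $\delta$ be the power of $2$ with $k\delta\le|I|<2k\delta$. Every dyadic interval $R$ of length $\delta$ that meets $I$ satisfies $\operatorname{dist}(z,R)<2k|R|$. By Lemma 4, if $I$ is short enough, none of these intervals is in $\mathcal B$.

Their closures cover $I$ and have total length at most $|I|+2\delta$. Those contained in $I$ have total length at least $|I|-2\delta$. Since $f$ is nondecreasing,
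$$a\,(1-2/k)\le S(I)\le b\,(1+2/k).$$
(The left inequality is trivial if $a<0$.) As $a$, $b$ and $k$ were arbitrary, $S(I)\to\ell$ as $I\to z$. ∎

## 6. Proof of the theorem

**(1d) implies all the other conditions.** Propositions 1, 2 and 5 give (4d), (2) and (3).

Let $h$ be an integral test. Applying (3) to $x\mapsto\int_0^xh$ shows that $\langle h\rangle_I$ has a finite limit as $I\to z$. By (4d), this limit is $h(z)$. This proves (4). Taking $h=1_U$ in (4) gives (1).

**Each condition implies (1d).** This is trivial for (1). Each of (2), (3), (4) and (4d) implies, using (F4), that
$$\lim_n\langle h\rangle_{Q_n}\text{ exists and is finite for every integral test }h.$$
Assume this statement. By (F4), every integral test is finite at $z$. So $z$ is ML-random by (F2), and in particular irrational.

Let $U$ be effectively open with $z\notin U$. The limit of $\langle1_U\rangle_{Q_n}$ exists. Suppose it exceeds a rational $\varepsilon>0$. For each $Q$, list the pieces of $U\cap Q$ until their total length exceeds $\varepsilon|Q|$. If this happens, let $W_Q$ be $Q$ minus the closures of the finitely many pieces listed. Otherwise let $W_Q$ be empty.

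The sets $W_Q$ are uniformly effectively open, and $\lambda(W_Q)\le(1-\varepsilon)|Q|$. For all large $n$, the listing for $Q_n$ does exceed $\varepsilon|Q_n|$. Then $z\in W_{Q_n}$, since $z$ is irrational and not in $U$. By Lemma 3, $z$ is not ML-random, a contradiction. So the limit is $0$, and (1d) holds. ∎

### Two by-products

First, Proposition 5 uses only that $f$ is nondecreasing and that its increments over *dyadic* intervals are uniformly left-c.e. Every such function is therefore differentiable at every density random real.

Second, identity (B) does not involve $z$, and can be written as
$$L(Q)=\Big(g(Q)-\sum_{P\supsetneq Q}d(P)\Big)+\langle h\rangle_Q .$$
Thus every left-c.e. martingale is the sum of a computable rational-valued martingale, which may take negative values, and the martingale of averages of an integral test.
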